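# Dehn twists on Hikami's genus two Hecke algebra: a short proof and a correction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hikami extended the double affine Hecke algebra of type $C^\vee C_1$ by two "Heegaard dual" operators, and gave five substitutions that realize the Dehn twists on the genus two skein algebra. We derive this from one lemma: a twist is a polynomial in left and right multiplication by the curve, so it respects all relations automatically. No presentation of the algebra or of the mapping class group is needed. One clause of the original statement is false: the fourth substitution is an automorphism of the skein image but not of the whole algebra. We prove this, and we modify the operators so that the full statement holds for all five substitutions.

## 1. The theorem

Let $v=q^{1/4}$ be an indeterminate, $p=v^2$, $\mathbb K=\mathbb C(v)$ and $\operatorname{ch}(a)=a+a^{-1}$. Let $\mathrm{Sk}$ be the Kauffman bracket skein algebra of the closed genus two surface over $\mathbb K$, at $A=v^{-1}$. Let $k_1,\dots,k_5$ be the standard chain of curves, with Dehn twists $\mathscr D_j$. These curves generate $\mathrm{Sk}$ [Sa, CS]. If $|j-l|\neq1$, then $k_j$ and $k_l$ commute and $\mathscr D_jk_l=k_l$. If $|j-l|=1$, the skein relation gives

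$$\mathscr D_j^{\pm1}k_l=\frac{v^{\pm1}k_jk_l-v^{\mp1}k_lk_j}{p^{\pm1}-p^{\mp1}}=\mathscr D_l^{\mp1}k_j.\tag{1}$$

**The operators.** On $\mathbb F=\mathbb K(x,x_0,x_1)$ consider the substitutions $s:x\mapsto x^{-1}$, $\eth:x\mapsto qx$ and $D_b:x_b\mapsto px_b$. For $(z,D)=(x_b,D_b)$ put

$$G(z,x)=\frac1{1-z^2}\Big(\frac{(px+z^2)(p+xz^2)}{px}D^{-1}-D\Big),\qquad K(z,x)=\frac1{1-z^2}\Big(\frac{(px+z^2)(p^3x+z^2)}{qx}D^{-1}-D\Big).$$

Note that $G(z,x)=G(z,x^{-1})$. The theorem concerns the representation $\mathcal A$ of $\mathrm{Sk}$ on the symmetric functions $\mathbb F^s$ constructed in [H1, Thm. 5.2]. As in [H2], we take it as given. It is determined by

$$\mathcal A(k_1)=\operatorname{ch}(x_0),\quad \mathcal A(k_2)=\mathrm iv^{-1}G(x_0,x),\quad \mathcal A(k_4)=\mathrm iv^{-1}G(x_1,x),\quad \mathcal A(k_5)=\operatorname{ch}(x_1),$$

$$\mathcal A(k_3)=(1+s)\,\omega\Big\{p\operatorname{ch}(x_0)\operatorname{ch}(x_1)-\frac{(p+xx_0^2)(p+xx_1^2)}{xx_0x_1}\eth^{-1}\Big\},\qquad \omega=\frac{x(p+x)}{p(1-x^2)(p-x)}.\tag{2}$$

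Hikami's generators are $X=x$ and

$$T_0=\frac{\mathrm ix}{p-x}\Big(\operatorname{ch}(x_0)-\frac{p+xx_0^2}{xx_0}s\eth\Big),\qquad T_1=\mathrm i\Big(\frac{(1+px)(px+x_1^2)}{px_1(1-x^2)}(s-1)-\frac p{x_1}\Big),$$

$$U_0=\frac{x}{v(p-x)}\big(K(x_0,x^{-1})s\eth-G(x_0,x)\big),$$

$$U_1=-\frac{x(1+px)}{v(1-x^2)}K(x_1,x)(s-1)+\frac v{1-px}\big(G(x_1,x)-pxK(x_1,x)\big).$$

Let $H$ be the $\mathbb K$-algebra generated by these operators and their inverses. In [H2] it is described by relations. Those relations contain the noncentral operators $x_b$ and $G$, so they take their meaning from this realization.

The idempotent $e=(\mathrm iT_1-x_1/p)/(p/x_1-x_1/p)$ projects onto $\mathbb F^s$. We identify an operator $a$ on $\mathbb F^s$ with $ae$.

The five substitutions are as follows, with unlisted generators fixed:

$$\begin{aligned}
\mathscr T_1&:\ U_0\mapsto-\mathrm iv\,U_0T_0^{-1},\\
\mathscr T_2&:\ T_0\mapsto\mathrm iv^{-1}U_0T_0,\\
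\mathscr T_3&:\ X\mapsto(T_0T_1)^{-1}XT_1T_0,\quad U_0\mapsto v^{-1}(T_0T_1)^{-1}U_0,\quad U_1\mapsto v\,U_1T_0T_1,\\
\mathscr T_4&:\ T_1\mapsto\mathrm iv^{-1}(U_1X)^{-1}T_1,\\
\mathscr T_5&:\ U_1\mapsto-\mathrm iv\,U_1XT_1.
\end{aligned}$$

Put $(W_1,\dots,W_5)=(\mathrm iT_0,\ \mathrm iU_0,\ T_0T_1,\ \mathrm ip^{-1}U_1,\ \mathrm ip^{-1}T_1)$.

The main result of [H2], Propositions 3.3–3.5, makes three assertions: $\mathcal A(k_j)=\operatorname{ch}(W_j)e$; the $\mathscr T_j$ are automorphisms; and $\mathscr T_j\mathcal A=\mathcal A\mathscr D_j$. We prove the following.

**Theorem A.**

(a) *We have $e\in H$ and $\mathcal A(k_j)=\operatorname{ch}(W_j)e=e\operatorname{ch}(W_j)e$. So $\mathcal A$ maps onto the subalgebra $S\subset eHe$ generated by these five elements.*

(b) *For $j=1,2,3,5$, the substitution $\mathscr T_j$ is an automorphism of $H$ fixing $e$, and $\mathscr T_j\mathcal A=\mathcal A\mathscr D_j$.*

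(c) *For all five $j$, the rule $e\operatorname{ch}(W_l)e\mapsto e\operatorname{ch}(\mathscr T_jW_l)e$ defines an automorphism $\mathscr T_j$ of $S$, and $\mathscr T_j\mathcal A=\mathcal A\mathscr D_j$. Hence these automorphisms satisfy all relations of the mapping class group.*

The remaining clause, (b) for $j=4$, is false.

**Proposition B.** *The substitution $\mathscr T_4$ does not define an endomorphism of $H$. Moreover, no algebra endomorphism $\phi$ of $eHe$ satisfies $\phi\mathcal A=\mathcal A\mathscr D_4$.*

The clause becomes true after a change of operators that keeps $\mathcal A$, the words $W_j$ and the five substitutions.

**Theorem C.** *There are invertible operators $T_0,T_1,X,U_0,U_1$ on $\mathbb F^2$, generating with their inverses an algebra $\widehat H$, and an idempotent $E\in\widehat H$ with image $\mathbb F^s\oplus0$, such that the following holds for all five $j$. We have $\mathcal A(k_j)=\operatorname{ch}(W_j)E$, the substitution $\mathscr T_j$ is an automorphism of $\widehat H$ fixing $E$, and $\mathscr T_j\mathcal A=\mathcal A\mathscr D_j$.*

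**Previous work.** The only earlier argument I know is that of [H2]. It uses a list of quadratic identities between $K$ and $G$, stated without derivation, and it asserts that the $\mathscr T_j$ are automorphisms. It supports the intertwining by checking the relations of the mapping class group and computing eleven curves. Hikami remarks that he avoids $\mathscr T_4$ for those curves because it moves $T_1$. The sequel [H3] treats the twice-punctured torus in the same way. A different genus two algebra with a mapping class group action is due to Arthamonov and Shakirov [AS]; see [Sar] for a computer-assisted presentation of it.

**What is new.** Sections 2–4 give a complete proof of Theorem A that uses no result of [H2]. Lemma 1 replaces all checking of relations. The pairs $(T_0,U_0)$ and $(T_1,U_1)$ turn out to be two cases of one construction, defined on eigenvectors, and this replaces the quadratic identities. Proposition B and Theorem C are also new. They are proved in Section 5 and are not needed for Theorem A.

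**Credit.** Lemma 1 is an analogue of Terwilliger's formula for the Lusztig automorphism of the $q$-Onsager algebra [Te]; see also [WZ]. The idea behind it is that a twist is conjugation by a Gaussian, as in Cherednik [C] and Tsuji [Ts]. Theorem C is suggested by the description of double affine Hecke algebras by tangles [MS].

## 2. The twist lemma

Let $\mathcal R$ be a $\mathbb Z/2$-graded $\mathbb K$-algebra and $k$ an even element. Let $L$ and $R$ be left and right multiplication by $k$. Put

$$\tau^\pm(L,R)=\frac{v^{\pm1}L-v^{\mp1}R}{p^{\pm1}-p^{\mp1}},\qquad P(L,R)=(p-p^{-1})^2(1-\tau^+\tau^-).$$

The polynomial $P$ is symmetric in $L,R$. For a variable $\lambda$,

$$P(L,\operatorname{ch}\lambda)=\big(L-\operatorname{ch}(p\lambda)\big)\big(L-\operatorname{ch}(\lambda/p)\big),\qquad \tau^+\big(\operatorname{ch}(p^{\pm1}\lambda),\operatorname{ch}\lambda\big)=v\lambda^{\pm1}.\tag{3}$$

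Say that $r$ *avoids* $k$ if $r$ is even and commutes with $k$. Say that $r$ *crosses* $k$ if $r$ is odd and $P(L,R)r=0$.

**Lemma 1.** *Suppose $\mathcal R$ is generated by elements that avoid or cross $k$. Then there is an automorphism $\phi_k$ of $\mathcal R$ that fixes every element avoiding $k$ and sends every $r$ crossing $k$ to $\tau^+r$.*

*Proof.* Put $\gamma_n=v^{n^2}\lambda^n$. We first find, for each $N\ge0$, a polynomial $F_N$ with

$$F_N\big(\operatorname{ch}(p^n\lambda),\operatorname{ch}\lambda\big)=\gamma_n\qquad(n=-N,-N+2,\dots,N).$$

Take $F_0=1$ and $F_1=\tau^+$. For $N\ge2$ we seek $F_N=F_{N-2}+QQ'$, where $Q$ is the polynomial with

$$Q(L,\operatorname{ch}\lambda)=\prod_{m}\big(L-\operatorname{ch}(p^m\lambda)\big),\qquad m=-N+2,-N+4,\dots,N-2.$$

By the symmetry $\lambda\mapsto\lambda^{-1}$, only the condition $n=N$ remains. At $L=\operatorname{ch}(p^N\lambda)$, the factors of $Q$ are units of $\mathbb K[\lambda^{\pm1}]$ times the pairwise coprime elements $\lambda^2-p^{-N-m}$. Modulo such an element, $F_{N-2}\equiv\gamma_m\equiv\gamma_N$, because $\gamma_N/\gamma_m=(\lambda^2p^{N+m})^{(N-m)/2}$. So $(\gamma_N-F_{N-2})/Q$ is a Laurent polynomial in $\lambda$. It is the value of some polynomial $Q'$, since $\lambda^{\pm1}$ are linear combinations of $\operatorname{ch}(p^N\lambda)$ and $\operatorname{ch}\lambda$.

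Now let $r_1,\dots,r_m$ each avoid or cross $k$, and put $r_j'=r_j$ or $r_j'=\tau^+r_j$ accordingly. Let $N$ be at least the number of odd factors, and of the same parity. We claim that

$$r_1'\cdots r_m'=F_N(L,R)(r_1\cdots r_m).\tag{4}$$

Define a linear map $\mathbb K[z_0,\dots,z_m]\to\mathcal R$ by

$$z_0^{a_0}\cdots z_m^{a_m}\mapsto k^{a_0}r_1k^{a_1}\cdots r_mk^{a_m}.$$

It kills the ideal $I$ generated by $z_{j-1}-z_j$ for even $r_j$ and by $P(z_{j-1},z_j)$ for odd $r_j$. These generators are monic in $z_{j-1}$. So the quotient by $I$ is free over $\mathbb K[z_m]$, and it embeds in its scalar extension to $\mathbb K(\lambda)$, where $z_m=\operatorname{ch}\lambda$.

By (3), that extension is a product of copies of $\mathbb K(\lambda)$, one for each point $z_j=\operatorname{ch}(p^{n_j}\lambda)$. Here $n_m=0$, and $n_{j-1}-n_j$ is $0$ for even $r_j$ and $\pm1$ for odd $r_j$. At such a point,

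$$\prod_{r_j\text{ odd}}\tau^+(z_{j-1},z_j)=\prod_j\frac{\gamma_{n_{j-1}}}{\gamma_{n_j}}=\gamma_{n_0}=F_N(z_0,z_m).$$

So the two outer expressions agree modulo $I$, which proves (4).

A linear relation among words splits into its even and odd parts, and one $N$ serves for all words in each part. By (4), the primed words satisfy the same relation. Thus $\phi_k$ is a well-defined endomorphism. Replacing $v$ by $v^{-1}$ gives a second one, with $\tau^-$ in place of $\tau^+$. Both fix $k$, and $\tau^+\tau^-r=r$ when $r$ crosses $k$. So they are mutually inverse. ∎

**Lemma 2.**

(a) *Suppose $k=\operatorname{ch}(h)$, and $g$ is an odd unit with $kg=g\operatorname{ch}(ph)$. Then $g^{\pm1}$ cross $k$, and $\tau^+g=vgh$.*

(b) *In the setting of Lemma 1, let $e$ be an idempotent avoiding $k$, and let $\mathcal A:\mathrm{Sk}\to e\mathcal Re$ be a homomorphism with $\mathcal A(k_j)=ke$. Suppose $\mathcal A(k_l)$ is odd for $|l-j|=1$ and even otherwise. Then $\phi_k\mathcal A=\mathcal A\mathscr D_j$.*

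*Proof.* (a) On $g\,\mathbb K[h^{\pm1}]$, the operators $L$ and $R$ multiply the second factor by $\operatorname{ch}(ph)$ and $\operatorname{ch}(h)$. On $\mathbb K[h^{\pm1}]\,g^{-1}$ their roles are exchanged. Apply (3).

(b) On $e\mathcal Re$, multiplication by $k$ is multiplication by $\mathcal A(k_j)$. If $|l-j|\ne1$, then $\mathcal A(k_l)$ avoids $k$. If $|l-j|=1$, then (1) gives $\tau^+\tau^-\mathcal A(k_l)=\mathcal A(\mathscr D_j^{-1}\mathscr D_jk_l)$, so $\mathcal A(k_l)$ crosses $k$. In both cases $\phi_k\mathcal A(k_l)=\mathcal A(\mathscr D_jk_l)$, and the $k_l$ generate $\mathrm{Sk}$. ∎

## 3. One handle

Fix $\theta\in\{1,p\}$. Let $V$ be a vector space over $\mathbb K(w,z)$ with commuting bijections $\rho$ and $D$, where $\rho^2=1$. Assume they are semilinear for $w\mapsto w^{-1}$ and $z\mapsto pz$ respectively. Put

$$M=V^\rho,\qquad\partial=\frac w{1-w^2}(\rho-1),\qquad \hat D=(1-z^2)^{-1}D\,(1-z^2),$$

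$$\xi=\theta w/p,\qquad\alpha=\theta w+z^2,\qquad\beta=\theta w+1,\qquad\delta=\alpha\beta/\xi.$$

Then $V=M\oplus wM$, and $\partial(f+wg)=g$ for $f,g\in M$. In particular,

$$\partial(\alpha f)=\partial(\beta f)=\theta f,\qquad\partial(\delta f)=p\theta^{-1}(\theta^2-z^2)f\qquad(f\in M).\tag{5}$$

We also have $V=M\oplus\delta M=\alpha M\oplus\beta M$. Let $\pi$ be the projection onto $M$ along $\delta M$. The projections onto $M$ along $\beta M$ and along $\alpha M$ are $\ell=1-\theta^{-1}\beta\partial$ and $\ell'=1-\theta^{-1}\alpha\partial$.

Define operators $t$ and $d$ by

$$t=z^{-1}(\theta-p^{-1}\delta\partial),\qquad d(\alpha f)=\mathrm iv^{-1}\hat Df,\qquad d(\beta f)=\mathrm iv^{-1}\delta\hat D^{-1}f\qquad(f\in M).$$

The operator $d$ is invertible, since it maps $\alpha M$ and $\beta M$ bijectively onto $M$ and $\delta M$. Put $t'=-wt$ and $d'=-\theta dw$.

**Lemma 3.**

(i) *The operator $t$ acts on $M$ and $\delta M$ by $\theta/z$ and $z/\theta$. The operator $t'$ acts on $\alpha M$ and $\beta M$ by $1/z$ and $z$. Hence $\operatorname{ch}(t)=\operatorname{ch}(z/\theta)$ and $\operatorname{ch}(t')=\operatorname{ch}(z)$.*

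(ii) *The operator $p\,dt'd^{-1}$ acts on $M$ and $\delta M$ by $1/z$ and $z$. Hence $\operatorname{ch}(z)\,d=d\operatorname{ch}(pt')$. If $\theta=1$, then $p\,dt'=td$.*

(iii) *Put $\mu=\mathrm iv^{-1}/(1-z^2)$ and $N=\mathrm iv^{-1}\beta K(z,\xi)$. Then $d=\mu(\delta D^{-1}-D)-\theta^{-1}N\partial$. If $\theta=1$, then $d^{-1}=-\mathrm iv\alpha\hat D^{-1}+N\partial$.*

(iv) *We have $\operatorname{ch}(d)=\operatorname{ch}(d')=\mathrm iv^{-1}G(z,\xi)$ on $M$. If $\theta=1$, this holds on all of $V$.*

*Proof.* Part (i) follows from (5). Part (ii) follows from (i), because $dzd^{-1}$ is $pz$ on $M$ and $z/p$ on $\delta M$.

(iii) From $\beta\ell'-\alpha\ell=1-z^2$ we get

$$d=\mu(\delta D^{-1}\ell'-D\ell).\tag{6}$$

The definition of $K$ says that $N=\mu(\delta D^{-1}\alpha-\beta D)=\mu(\alpha D^{-1}\delta-\beta D)$. This gives the first formula. Next, (5) gives

$$1-\pi=\frac{\theta\,\delta\partial}{p(\theta^2-z^2)},\qquad d^{-1}=-\mathrm iv\Big(\alpha\hat D^{-1}\pi+\beta\hat D\frac{\theta}{p(\theta^2-z^2)}\partial\Big).\tag{7}$$

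At $\theta=1$ this is the second formula.

(iv) For $f\in M$,

$$\operatorname{ch}(d)f=\mu\big((\delta-p\alpha(1-z^2/q))D^{-1}-D\big)f=\mathrm iv^{-1}G(z,\xi)f,$$

$$\operatorname{ch}(d)f-\operatorname{ch}(d')f=d(\beta f)+\frac\beta{p\xi}\,d^{-1}f=0.$$

Let $\theta=1$. By (iii), $d=a+b\rho$ and $d^{-1}=a'-b\rho$, where $a,a',b$ involve only $w,z,D$. So

$$\operatorname{ch}(d)=a+a',\qquad\operatorname{ch}(d')=-aw-w^{-1}a'.\tag{8}$$

Both commute with $w$, as does $G(z,\xi)$. The identity therefore extends from $M$ to $M\oplus wM=V$. ∎

**Lemma 4.** *Let $h$ be an invertible operator commuting with $z$ and $D$. Suppose $\operatorname{ch}(h)$ and $\operatorname{ch}(phw^{-1})$ commute with $w$ and $\rho$. Then $\operatorname{ch}(ht)=\operatorname{ch}(th)$, this operator commutes with $h$ and $t$, and*

$$\operatorname{ch}(ht)\,d=d\operatorname{ch}(pht).$$

*Proof.* We use a standard observation from Askey–Wilson theory (cf. [NS]). If $\operatorname{ch}(a)$ and $\operatorname{ch}(b)$ commute with $a$ and $b$, then

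$$\operatorname{ch}(ab)=ab+(\operatorname{ch}(b)-b)(\operatorname{ch}(a)-a)$$

is symmetric in $a$ and $b$. Since $ab$ and $ba$ are conjugate both by $a$ and by $b$, it commutes with both.

Apply this to $(h,t)$ and to $(-phw^{-1},t')$. The first pair gives the first two claims. By Lemma 3(i), $B=\operatorname{ch}(ht)$ preserves $M$ and $\delta M$, while $\tilde B=\operatorname{ch}(pht)$ preserves $\alpha M$ and $\beta M$. With $\bar\ell=1-\ell$, this gives $\bar\ell B\ell=0$ and $\ell\tilde B\bar\ell=0$.

Lemma 3(i) also gives $ht=g\,(z^{-1}\ell+z\bar\ell)$, where $g=h(\theta\ell-w^{-1}\bar\ell)$ commutes with $z$ and $D$. So for a nonzero scalar $c$,

$$\ell\operatorname{ch}(cht)\ell=\frac cz\,\ell g\ell+\frac zc\,\ell g^{-1}\ell,\qquad\bar\ell\operatorname{ch}(cht)\bar\ell=cz\,\bar\ell g\bar\ell+\frac1{cz}\,\bar\ell g^{-1}\bar\ell.$$

Comparing $c=1$ with $c=p$, and using $Dz=pzD$, we obtain

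$$B\,D\ell=D\ell\,\tilde B,\qquad\tilde B\,D\bar\ell=D\bar\ell\,B.$$

By (6) and (7), $\pi d$ is a function of $z$ times $D\ell$, and $d^{-1}(1-\pi)$ is a function of $z$ times $D\bar\ell$. Hence $\Delta=B-d\tilde Bd^{-1}$ satisfies $\pi\Delta=0$ and $\Delta(1-\pi)=0$. But $\Delta$ preserves $M$ and $\delta M$, so it commutes with $\pi$. Thus $\Delta=0$. ∎

## 4. Proof of Theorem A

**Hikami's operators are two handles.** Apply Section 3 to $V=\mathbb F$ twice, with subscripts $0$ and $1$:

$$(w,\rho,z,D,\theta)=(p/x,\ s\eth,\ x_0,\ D_0,\ 1)\quad\text{and}\quad(x,\ s,\ x_1,\ D_1,\ p).$$

Then $\xi_0=x^{-1}$, $\xi_1=x$, and

$$t_0=\mathrm iT_0,\qquad t_1=\mathrm iT_1,\qquad d_0'=(\mathrm iU_0)^{-1},\qquad d_1=\mathrm ip^{-1}U_1,\qquad\pi_1=e.\tag{9}$$

The identities for $t_0$, $t_1$ and $\pi_1$ are read off from the definitions. For the other two, the definitions of $G=G(z,\xi)$ and $K=K(z,\xi)$ give

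$$G-p\xi K=\frac{1-p\xi}{1-z^2}(\delta D^{-1}-D),\qquad K-G=\frac{p\xi-1}\xi\,\alpha\hat D^{-1}.$$

With Lemma 3(iii), the first identity gives $\mathrm ip^{-1}U_1=d_1$. The second gives

$$-\mathrm iw_0U_0=N\partial+\frac{\mathrm iv^{-1}w_0}{1-w_0}(K-G)=d_0^{-1}.$$

Lemma 3(ii) now yields

$$p\,d_0't_0=p\,d_0t_0'=t_0d_0,\qquad\text{that is,}\qquad X=-q\,t_0d_0^{-1}t_0^{-1}d_0,\tag{10}$$

$$C:=U_1T_1^{-1}(U_1X)^{-1}T_1=-(d_1t_1'd_1^{-1})^{-1}t_1=-qe-(1-e).\tag{11}$$

So $e\in H$, and $H$ is generated by $t_0,d_0,t_1,d_1$ and their inverses. Equations (10), (11) and Lemma 3(i), (iv) contain all the defining relations listed in [H2].

**Part (a).** For $j\ne3$, use Lemma 3(i) and (iv).

For $j=3$, note that Lemma 4 applies to handle $b$ with $h=t_{1-b}$. Indeed, $phw_b^{-1}=t_{1-b}w_{1-b}$, so $\operatorname{ch}(h)$ and $\operatorname{ch}(phw_b^{-1})$ are functions of $x_{1-b}$. In particular $\operatorname{ch}(T_0T_1)=\operatorname{ch}(T_1T_0)$.

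What remains is the usual computation of the Askey–Wilson operator. For $f\in\mathbb F^s$ we have

$$t_1-\frac{x_1}p=(1+s)\frac{(p+x)(p+xx_1^2)}{px_1(1-x^2)},\qquad t_0f=\frac f{x_0}+\frac{p+xx_0^2}{x_0(p-x)}(\eth^{-1}-1)f.$$

Therefore

$$\begin{aligned}\operatorname{ch}(T_1T_0)f&=-\Big(t_1-\frac{x_1}p\Big)t_0f-\frac{x_1}p\operatorname{ch}(x_0)f\\&=-\operatorname{ch}\Big(\frac{x_0x_1}p\Big)f-(1+s)\,\omega\,\frac{(p+xx_0^2)(p+xx_1^2)}{xx_0x_1}(\eth^{-1}-1)f.\end{aligned}$$

The shift terms agree with (2), so it suffices to compare the values at $f=1$. There the brace in (2) equals $(p-x)\big(x_0x_1-p/(xx_0x_1)\big)$. The identity

$$(1+s)\Big(\frac{a+bx+cx^2}{1-x^2}\Big)=a-c\qquad(a,b,c\text{ independent of }x)\tag{12}$$

then gives $\mathcal A(k_3)1=-\operatorname{ch}(x_0x_1/p)$, as required.

**Part (b).** Changing the sign of $x_0$, $D_0$, $x_1$ or $D_1$ is an automorphism of the ring of difference-reflection operators. It negates $t_0$, $d_0$, $t_1$ or $d_1$ respectively, and fixes the other three, $X$ and $e$. So we may grade $H$ by declaring any subset of these four generators odd.

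In each row of the table, the listed $g$ are declared odd. Each row satisfies $k=\operatorname{ch}(h)$ and $kg=g\operatorname{ch}(ph)$.

| $j$ | $k$ | $(g,h)$ | reason |
|---|---|---|---|
| 1 | $\operatorname{ch}(x_0)$ | $(d_0,\ t_0')$ | Lemma 3(ii) |
| 2 | $\operatorname{ch}(d_0)=\mathrm iv^{-1}G(x_0,x)$ | $(t_0^{-1},\ d_0')$ | Lemma 3(iv) and (10) |
| 3 | $\operatorname{ch}(T_0T_1)$ | $(d_0,\ T_1T_0)$ and $(d_1,\ T_0T_1)$ | Lemma 4 |
| 5 | $\operatorname{ch}(x_1)$ | $(d_1,\ t_1')$ | Lemma 3(ii) |

The even generators and $e$ commute with $k$. For $j=3$ this follows from Lemma 4. In the other rows it is visible from the formula for $k$, and there $X$ commutes with $k$ too.

By Lemmas 1 and 2, each row gives an automorphism $\phi_k$ of $H$ with $\phi_k\mathcal A=\mathcal A\mathscr D_j$. It fixes $e$ and the even generators, and sends $g$ to $vgh$.

By (9) and (10), these are Hikami's formulas. Rows 2 and 5 are immediate. For the others, recall that $U_0$ is a scalar multiple of $Xd_0^{-1}$. In row 1 we have $d_0\mapsto v^{-1}t_0d_0$, so $U_0\mapsto vU_0t_0^{-1}$. In row 3, equation (10) gives

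$$X\mapsto t_0(T_1T_0)^{-1}t_0^{-1}\,X\,T_1T_0=(T_0T_1)^{-1}XT_1T_0,$$

and so $U_0\mapsto v^{-1}(T_0T_1)^{-1}U_0$.

**Part (c).** Only $j=4$ remains. Grade $S$ by the sign of $x_1$ and take $k=\mathcal A(k_4)$. As in the proof of Lemma 2(b), each generator of $S$ avoids or crosses $k$. So $\phi_k$ is an automorphism of $S$ with $\phi_k\mathcal A=\mathcal A\mathscr D_4$.

We compare it with the substitution. Both fix the generators with $l=1,2,4$. Put $c=-C/q$, so that $ce=ec=e$. By (11), $\mathscr T_4T_1=vT_1d_1^{-1}c$. By the table,

$$\mathscr T_3^{-1}d_1=v^{-1}d_1(T_0T_1)^{-1},\qquad\mathscr T_5^{-1}d_1'=v\,d_1t_1^{-1}.$$

Hence $\mathscr T_4W_3=(\mathscr T_3^{-1}d_1)^{-1}c$ and $\mathscr T_4W_5=(\mathscr T_5^{-1}d_1')^{-1}c$. Now $e\operatorname{ch}(g^{-1}c)e=e\operatorname{ch}(g)e$ for every unit $g$. So for $l=3,5$, Lemma 3(iv), part (b) and (1) give

$$e\operatorname{ch}(\mathscr T_4W_l)e=\mathscr T_l^{-1}\mathcal A(k_4)=\mathcal A(\mathscr D_l^{-1}k_4)=\mathcal A(\mathscr D_4k_l).\qquad∎$$

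**The sixth curve.** The curve closing the chain is $k_6=\mathscr D_1\mathscr D_2\mathscr D_3\mathscr D_5^{-1}k_4$. Applying $\mathscr T_5^{-1},\mathscr T_3,\mathscr T_2,\mathscr T_1$ in turn gives

$$d_1'\mapsto v\,d_1t_1^{-1}\mapsto U_1T_0\mapsto\mathrm iv^{-1}U_1U_0T_0\mapsto U_1U_0.$$

So $\mathcal A(k_6)=\operatorname{ch}(U_1U_0)e$, which is the last formula of [H2, Prop. 3.3].

**Abstract presentations.** Lemma 1 has no faithfulness hypothesis. So the automorphisms in (b) exist equally on any algebra presented on these generators by homogeneous relations that include the ones used above.

## 5. The fourth twist

### Proof of Proposition B

The substitution $\mathscr T_4$ fixes the word $C$. If it were an endomorphism of $H$, it would fix $e$, by (11). Since $e$ commutes with $T_1$, it would then commute with $\mathscr T_4T_1$, and so with $(U_1X)^{-1}$. But $(U_1X)^{-1}$ is a scalar multiple of $x^{-1}d_1^{-1}$. It sends $1$ to $(px+x_1^2)/x$ times a nonzero function of $x_1$, which is not symmetric in $x$. This is a contradiction.

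An abstract presentation does not avoid it. The relation $\mathscr T_4\mathcal A=\mathcal A\mathscr D_4$, evaluated at $1$, already forces $\mathscr T_4e=e$. So the argument applies to every algebra that acts by Hikami's operators and satisfies $eT_1=T_1e$.

For the second claim, restrict $eHe$ to $\mathbb F^s$. By Dedekind's independence lemma, this embeds it in the skew Laurent ring $\mathbb F[\eth^{\pm1},D_0^{\pm1},D_1^{\pm1}]$, whose units are monomials. We have $\mathcal A(k_5)=\operatorname{ch}(W_5e)$, and $W_5e$ is a unit of $eHe$. If $\phi$ existed, $\mathcal A(\mathscr D_4k_5)$ would therefore be the sum of a monomial and its inverse.

By (1), this operator is obtained from $\mathcal A(k_4)$ by replacing $D_1^{\pm1}$ with $vx_1^{\pm1}D_1^{\pm1}$. Exactly one of its two coefficients depends on $x$, so its two terms are not mutually inverse. ∎

### Proof of Theorem C

We take two commuting handles, both with $\theta=1$, and join them by a Kauffman crossing. From now on the letters $t_b,d_b,T_b,U_b$ denote the new operators.

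**The operators.** On $V=\mathbb F^2$, let $J$ exchange the two components. With $w=p/x$, put

$$w_0=w,\qquad\rho_0=s\eth J,\qquad w_1=\operatorname{diag}(w,w^{-1}),\qquad\rho_1=-J.$$

The data $(w_0,\rho_0,x_0,D_0)$ commute with the data $(w_1,\rho_1,x_1,D_1)$. Section 3, with $\theta=1$, gives operators $t_b$ and $d_b$. Put

$$u=\operatorname{diag}\big((1+s)\psi,\ 0\big),\qquad\psi=\frac{x^2-q}{p(1-x^2)},\qquad\sigma=v+v^{-1}u.$$

By (12), $u^2=-\operatorname{ch}(p)u$. So $\sigma^{-1}=v^{-1}+vu$, and $E=-u/\operatorname{ch}(p)$ is an idempotent with image $\mathbb F^s\oplus0$.

We have $\sigma w_1=x\sigma^{-1}$. This is clear on the second component, and on the first it reduces to $\psi\,(x^{-1}-x)=x/p-p/x$. Hence

$$\sigma w_b\sigma=p\,w_{1-b}^{-1}\qquad(b=0,1).\tag{13}$$

Write $Z^*=\sigma^{-1}Z\sigma^{-1}$, and define

$$X=x,\qquad\mathrm iT_0=t_0,\qquad\mathrm iU_0=d_0'^{-1},\qquad\mathrm iT_1=t_1^*,\qquad\mathrm iU_1=d_1^*.$$

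By (13),

$$\sigma t_1'\sigma^{-1}=-\mathrm iXT_1,\qquad\sigma^{-1}d_1'\sigma=-\mathrm iU_1X.\tag{14}$$

Lemma 3(ii) gives (10) as before. It also shows that the word $C$ now equals

$$-p\sigma^{-2}=-1-p(1-q)u.$$

So $\widehat H$ contains $E$, and it is generated by $\sigma,t_0,d_0,t_1,d_1$ and their inverses.

**The operators $Z^*$.** Let $Z$ be one of $t_b,d_b$, and put $\kappa=\operatorname{ch}(Z)$. By Lemma 3(i) and (iv), $\kappa$ commutes with $u$. The diagonal part of the matrix $Z$ is $\kappa/(1-w_b)$. For $d_b$ this follows from (8), and for $t_b$ it follows from

$$t_b=\frac1{1-w_b}\Big(\operatorname{ch}(x_b)-\frac{w_b+x_b^2}{x_b}\rho_b\Big).\tag{15}$$

So (12) gives $uZu=-p^{-1}\kappa u$, and hence $uZ^{-1}u=-p\kappa u$. Expanding $\sigma^{\pm1}$ now gives

$$\operatorname{ch}(Z^*)=\operatorname{ch}(Z/p),\qquad Z^*E=pZ^{-1}E,\qquad EZ^*=pEZ^{-1},\qquad (Z^*)^{-1}E=p^{-1}ZE.\tag{16}$$

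In particular, $\operatorname{ch}(W_j)E=\mathcal A(k_j)$ for $j\neq3$.

**The middle curve.** Lemma 4 applies to handle $b$ with $h=t_{1-b}^*$. Indeed, $\operatorname{ch}(h)=\operatorname{ch}(t_{1-b}/p)$ by (16), and $\operatorname{ch}(phw_b^{-1})=-\operatorname{ch}(x_{1-b})$ by (13). Put $B_b=\operatorname{ch}(t_{1-b}^*t_b)=\operatorname{ch}(t_bt_{1-b}^*)$. Since

$$t_1^*t_0=\sigma^{-1}(t_1t_0^*)\sigma,\qquad t_0t_1^*=\sigma(t_0^*t_1)\sigma^{-1},$$

we get $B_0=\sigma^{-1}B_1\sigma=\sigma B_1\sigma^{-1}$. So $B_1$ commutes with $\sigma^2$, and hence with $u$ and $\sigma$. Thus $\operatorname{ch}(T_0T_1)=-B_0=-B_1$ commutes with $\sigma$, $t_0$ and $t_1$.

By (16),

$$\operatorname{ch}(T_0T_1)E=-E\big(p\,t_1^{-1}t_0+p^{-1}t_0^{-1}t_1\big)E.$$

By (15), both $t_1^{-1}t_0$ and $t_0^{-1}t_1$ have upper left entry

$$m=\frac1{(1-w)^2}\Big(\frac{(w+x_0^2)(w+x_1^2)}{x_0x_1}s\eth-w\operatorname{ch}(x_0)\operatorname{ch}(x_1)\Big).$$

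So $\operatorname{ch}(T_0T_1)$ acts on $\mathbb F^s\oplus0$ as $(1+s)\psi m$. Since $\psi/(1-w)^2=-x\omega$, this is exactly (2).

**The twists.** The table of Section 4 holds again, with the pair $(d_1,\,-t_0^*t_1)$ in place of $(d_1,\,T_0T_1)$. Because $\theta=1$ for both handles, row 2 now has a mirror image:

$$j=4,\qquad k=\operatorname{ch}(d_1),\qquad(g,h)=(t_1^{-1},\ d_1').$$

The element $\sigma$ avoids $k$ in all five rows. Lemmas 1 and 2 give five automorphisms of $\widehat H$ that fix $\sigma$ and $E$ and intertwine the $\mathscr D_j$.

Their action on $T_0$, $U_0$ and $X$ is computed as in Section 4. By (14), the remaining nontrivial images, for $j=3,4,5$ respectively, are

$$d_1^*\mapsto-v(d_1t_0^*t_1)^*=v\,d_1^*T_0T_1,$$

$$t_1^*\mapsto v^{-1}(d_1'^{-1}t_1)^*=\mathrm iv^{-1}(U_1X)^{-1}t_1^*,$$

$$d_1^*\mapsto v(d_1t_1')^*=-\mathrm iv\,d_1^*XT_1.$$

These are Hikami's substitutions. ∎
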